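\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eqd}{\stackrel{\mathrm d}{=}}

\title[The KPZ fixed point is equivalent to Brownian motion]{A short proof that the KPZ fixed point is locally equivalent to Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tassopoulos and Sarkar proved that, for any finitary initial data, the increments of the KPZ fixed point on a compact interval have the same null sets as rate two Brownian motion. We give a short proof. As in their work, one direction is the earlier theorem of Sarkar and Vir\'ag. For the other, we flip the Airy sheet so that the Airy line ensemble runs along the initial line, and add a tall deterministic tent to the top curve. Null sets stay null by the Cameron--Martin theorem, and the tent makes any initial data act like a narrow wedge. The argument needs neither geodesics nor the whole-plane coupling of the sheet with the line ensemble.
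\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equation of Kardar, Parisi and Zhang \cite{KPZ} has given its name to a class of growing random interfaces which are expected to share one scaling limit. That limit, the KPZ fixed point, was constructed by Matetski, Quastel and Remenik \cite{MQR}. By \cite{NQR}, it can be realised through the directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV}: the height at time $t>0$ grown from initial data $h_0$ is
\begin{equation}\label{eq:var}
\fh_t(y)=\sup_{x\in\R}\big(h_0(x)+\cL(x,0;y,t)\big).
\end{equation}

Sarkar and Vir\'ag \cite{SV} proved that the increments of $\fh_t$ on a compact interval are absolutely continuous with respect to Brownian motion. Tassopoulos and Sarkar \cite{TS} recently established the converse, and so obtained the following result.

\begin{theorem}\label{thm:intro}
For every $t>0$, all admissible initial data and all $a<b$, the law of $\fh_t(\cdot)-\fh_t(a)$ on $[a,b]$ and the law of a rate two Brownian motion started from $(a,0)$ are mutually absolutely continuous.
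\end{theorem}

The precise version is Theorem \ref{thm:main}. We give a new proof of the converse direction. The direction due to \cite{SV} is quoted, just as it is in \cite{TS}. No result of \cite{TS} is used.

The idea is as follows. The definition of the Airy sheet $\cS$ expresses it through the Airy line ensemble $\cA$ only when its first argument is nonnegative. In \eqref{eq:var} that argument is the starting point, which ranges over all of $\R$. The flip symmetry of $\cS$ exchanges the two arguments. After the flip, the restriction falls on the observation point, where it is harmless because $[a,b]$ is compact. The top curve $\cA_1$ now runs along the initial line, so raising it near a point is much like adding a spike to $h_0$. For a tall enough spike, the increments of the new profile are \emph{exactly} those of a narrow wedge profile of the original sheet. Since raising $\cA_1$ keeps null sets null, this reduces the problem to the Airy$_2$ process, which the same operation compares with Brownian motion.

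\subsection{Related works}

Corwin and Hammond \cite{CH} proved the Brownian Gibbs property of $\cA$ and deduced that the Airy$_2$ process is absolutely continuous with respect to Brownian motion on compacts. Much sharper comparisons are given in \cite{CHH,Dau}. For general initial data, Hammond's patchwork description \cite{Ham} was followed by \cite{SV} and by the quantitative estimates of \cite{TSq}.

The closest work is \cite{TS}, and we owe to it the strategy of making $\cA_1$ so high that the fixed point follows an Airy$_2$ process. There the top curve is resampled over the observation window. That proof treats in turn data supported on a compact set, on a half-line and on $\R$. It uses semi-infinite geodesics to truncate a last passage problem and to show that its boundary data are strictly ordered, and it uses monotone couplings of Brownian bridges. For general data it also needs the whole-plane coupling of Dauvergne and Vir\'ag \cite{DV}. Raising the curve over the initial line removes all of these steps.

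Several of our ingredients are familiar. The Gibbs property was applied in the initial variable in \cite{CH2}, to study one-point laws for general data. Recovering the sheet from its increments by ergodic averaging comes from \cite{DOV}; see also \cite[Lemma 3.9]{SV}. The difference profile \eqref{eq:D} was studied by Basu, Ganguly and Hammond \cite{BGH}, and Ganguly and Hegde \cite{GH} analysed it as a running maximum. Lemma \ref{lem:gibbs}(b) is known (see \cite{Dau} and \cite[Section 2]{TS}); we include its short proof.

\subsection{Organization of the paper}

Section \ref{sec:prelim} states every result that we quote. Section \ref{sec:proof} contains the proof: two lemmas on raising the top curve, the comparison with a narrow wedge, and then the theorem.

\subsection{Notation}

For random variables with values in the same space, $X\ll Y$ means that the law of $X$ is absolutely continuous with respect to that of $Y$. This relation is transitive, and it is preserved when one measurable map is applied to both sides. For $I=[a,b]$, the increment process of a function $f$ is
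\[
\Delta_I f(s)=f(a+s)-f(a),\qquad 0\le s\le b-a .
\]
Brownian motions and bridges have rate two, that is, variance $2$ per unit time. The letter $B$ denotes a Brownian motion started from $0$, restricted to the interval $[0,b-a]$ under discussion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Last passage percolation}

Let $f=(f_1,f_2,\dots)$ be continuous functions on $\R$. For $s\le x$ and $k\ge j$, set
\[
f[(s,k)\to(x,j)]=\max_{s=s_k\le s_{k-1}\le\dots\le s_{j-1}=x}\ \sum_{i=j}^k\big(f_i(s_{i-1})-f_i(s_i)\big).
\]
When $k\ge2$, maximising over $z=s_1$ last gives
\begin{equation}\label{eq:runmax}
f[(s,k)\to(x,1)]-f_1(x)=\max_{s\le z\le x}\big(f[(s,k)\to(z,2)]-f_1(z)\big).
\end{equation}
Note that $f[(s,k)\to(z,2)]$ does not involve $f_1$.

\subsection{The Airy line ensemble and its Gibbs property}\label{sec:gibbs}

The parabolic Airy line ensemble is a random sequence $\cA_1>\cA_2>\cdots$ of continuous functions on $\R$. The Airy$_2$ process $\cA_1(x)+x^2$ is stationary, integrable and strongly mixing \cite{PS,CS}.

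We need the Brownian Gibbs property \cite[Theorem 3.1]{CH} only for the top curve. Fix $p<q$ and condition on all $\cA_i(x)$ with $(i,x)\notin\{1\}\times(p,q)$. Then $\cA_1|_{[p,q]}$ has law $\beta(\,\cdot\mid U)$, where $\beta$ is the law of a Brownian bridge from $(p,\cA_1(p))$ to $(q,\cA_1(q))$, and
\[
U=\{w: w>\cA_2\text{ on }[p,q]\},\qquad \beta(U)>0 .
\]
By the Cameron--Martin theorem, translation by a Lipschitz function vanishing at $p$ and $q$ preserves the null sets of $\beta$.

\subsection{The Airy sheet and the directed landscape}

The Airy sheet is a random continuous function $\cS:\R^2\to\R$. It gives the fixed-time marginals of the landscape \cite{DOV}:
\begin{equation}\label{eq:scale}
\cL(x,0;y,t)\eqd t^{1/3}\cS(t^{-2/3}x,t^{-2/3}y)\quad\text{as functions of }(x,y).
\end{equation}
The first argument of $\cS$ will become the observation point, so from now on we usually call it $y$. The following three facts are contained in \cite[Definition 1.2 and Lemma 9.1]{DOV}.

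\begin{enumerate}
\item[(S1)] \emph{Half-plane coupling.} One can couple $\cS$ with $\cA$ so that $\cS(0,\cdot)=\cA_1$ and, almost surely, for all rational $y>0$ and all rational $x,z$,
\[
\cS(y,x)-\cS(y,z)=\lim_{k\to\infty}\big(\cA[y_k\to(x,1)]-\cA[y_k\to(z,1)]\big),\qquad y_k=\big(-\sqrt{k/(2y)},\,k\big).
\]
\item[(S2)] \emph{Translation and flip symmetry.} For each $c\in\R$, as functions on $\R^2$,
\[
\cS(y,x)\eqd\cS(y+c,x+c)\eqd\cS(c-x,c-y).
\]
\item[(S3)] \emph{Quadrangle inequality.} Almost surely, for all $y\le y'$ and $x\le x'$,
\[
\cS(y,x')-\cS(y,x)\le\cS(y',x')-\cS(y',x).
\]
\end{enumerate}

We work in the coupling (S1). For $y\ge0$, define the difference profile
\begin{equation}\label{eq:D}
D_y(x)=\cS(y,x)-\cS(0,x)=\cS(y,x)-\cA_1(x).
\end{equation}
By (S3),
\begin{equation}\label{eq:mono}
0\le D_y(z)-D_y(p)\le D_T(z)-D_T(p)\qquad\text{for }0\le y\le T\text{ and }p\le z .
\end{equation}

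By (S2), $\cS(y,\cdot)\eqd\cA_1(\cdot-y)$. The ergodic theorem therefore gives, almost surely for all rational $y>0$,
\begin{equation}\label{eq:erg}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\big(\cS(y,-j)+(y+j)^2\big)=\mathbb E\,\cA_1(0).
\end{equation}
At rational points, (S1) determines $\cS(y,\cdot)$ from $\cA$ up to an additive constant, and \eqref{eq:erg} fixes the constant. By continuity, there is thus a Borel map $\Phi$, with values in the continuous functions on $[0,\infty)\times\R$, such that
\[
\cS|_{[0,\infty)\times\R}=\Phi(\cA)\quad\text{almost surely.}
\]

\subsection{The KPZ fixed point}

\begin{definition}
A function $h_0:\R\to\R\cup\{-\infty\}$ is \emph{$t$-finitary} if it is finite somewhere, is bounded above on compact sets, and satisfies $(h_0(x)-x^2/t)/|x|\to-\infty$ as $|x|\to\infty$.
\end{definition}

This is the class of \cite{SV}. It contains the admissible data of \cite{TS}, which are also required to be upper semicontinuous.

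\begin{theorem}[{\cite[Theorem 1.2 and Proposition 6.1]{SV}}]\label{thm:SV}
If $h_0$ is $t$-finitary, then $\fh_t$ is almost surely finite and continuous, and $\Delta_I\fh_t\ll B$ for every compact interval $I$.
\end{theorem}

\section{Mutual absolute continuity with Brownian motion}\label{sec:proof}

Call $\psi:\R\to[0,\infty)$ a \emph{bump} if it is deterministic, Lipschitz and compactly supported. Define the raised ensemble and the raised sheet by
\[
\cA^\psi=(\cA_1+\psi,\cA_2,\cA_3,\dots),\qquad \cS^\psi=\Phi(\cA^\psi).
\]
We first show that raising keeps null sets null. The same computation settles the narrow wedge case.

\begin{lemma}\label{lem:gibbs}
\textup{(a)} For every bump $\psi$, we have $\cA^\psi\ll\cA$.

\textup{(b)} For every interval $I=[a,b]$, we have $B\ll\Delta_I\cA_1$.
\end{lemma}

\begin{proof}
Let $N$ be a Borel set with $\PP(\cA\in N)=0$, and let $\psi$ be a bump supported in $[p,q]$. Condition as in Section \ref{sec:gibbs}. With the rest of the ensemble fixed, we regard $N$ as a set of paths on $[p,q]$. Almost surely $\beta(N\cap U)=0$, so the Cameron--Martin theorem gives
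\begin{equation}\label{eq:CM}
\beta(w: w+\psi\in N\cap U)=0 .
\end{equation}

(a) Since $\psi\ge0$, $w\in U$ implies $w+\psi\in U$. Hence $\beta(w+\psi\in N\mid U)=0$, and averaging gives $\PP(\cA^\psi\in N)=0$.

(b) Suppose that $\PP(\Delta_I\cA_1\in E)=0$. Take
\[
N=\{f:\Delta_If_1\in E\},\qquad [p,q]=[a-1,b+1],\qquad \phi(x)=(1-\operatorname{dist}(x,I))^+ .
\]
As $\phi$ is constant on $I$, \eqref{eq:CM} with $\psi=n\phi$ reads
\[
\beta(\Delta_Iw\in E,\ w+n\phi\in U)=0,\qquad n=1,2,\dots
\]
A continuous path $w$ with the given endpoints lies above $\cA_2$ near $p$ and near $q$, and $\phi>0$ on $(p,q)$. So $w+n\phi\in U$ for all large $n$, and therefore $\beta(\Delta_Iw\in E)=0$. Under $\beta$, the increment $w(b)-w(a)$ is a nondegenerate Gaussian, and given this increment $\Delta_Iw$ is a Brownian bridge. The same holds for $B$, so the two laws are equivalent and $\PP(B\in E)=0$.
\end{proof}

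By part (a), $(\cA^\psi,\cS^\psi)\ll(\cA,\Phi(\cA))$. In particular, the raised pair satisfies the almost sure identities in (S1) and \eqref{eq:erg}. This allows us to compare the two sheets pathwise.

\begin{lemma}\label{lem:sheet}
Let $\psi$ be a bump vanishing on $(-\infty,p]$. Almost surely, the following hold for all $y\ge0$.
\begin{enumerate}
\item[(a)] For every $x\in\R$, we have $\cS^\psi(y,x)\le\cS(y,x)+\psi(x)$.
\item[(b)] If $x\ge p$ and $D_y(z)-D_y(p)\le\psi(z)$ for all $z\in[p,x]$, then
\[
\cS^\psi(y,x)=\cS(y,p)+\cA_1(x)-\cA_1(p)+\psi(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D^\psi_y(x)=\cS^\psi(y,x)-\cA_1(x)-\psi(x)$. We claim that $D_y^\psi=D_y$ on $(-\infty,p]$, and that
\begin{equation}\label{eq:sandwich}
D_y(p)\le D^\psi_y(x)\le\max_{p\le z\le x}\big(D_y(z)-\psi(z)\big),\qquad x\ge p .
\end{equation}
The claim gives (a), because $D_y$ is nondecreasing and $\psi\ge0$. It also gives (b), because under the hypothesis of (b) both bounds in \eqref{eq:sandwich} equal $D_y(p)$.

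By continuity, it suffices to prove the claim for rational $y>0$. Take $k\ge2$ so large that $y_k$ lies to the left of $p$. Set
\[
G_k(z)=\cA[y_k\to(z,2)]-\cA_1(z),\qquad R_k(x)=\max_{z\le x}G_k(z),\qquad R^\psi_k(x)=\max_{z\le x}\big(G_k(z)-\psi(z)\big),
\]
where $z\ge-\sqrt{k/(2y)}$ throughout. Since $\psi$ vanishes on $(-\infty,p]$, we have $R_k^\psi=R_k$ there. Since also $G_k\le R_k$,
\begin{equation}\label{eq:pre}
R_k(p)\le R^\psi_k(x)\le\max_{p\le z\le x}\big(R_k(z)-\psi(z)\big),\qquad x\ge p .
\end{equation}

By \eqref{eq:runmax} and (S1), the increments of $R_k$ between rational points converge to those of $D_y$. Likewise, those of $R_k^\psi$ converge to those of $D_y^\psi$. The functions $R_k$ and $R_k^\psi$ are nondecreasing and the limits are continuous, so
\[
R_k-R_k(p)\to D_y-D_y(p),\qquad R^\psi_k-R_k(p)\to D^\psi_y-D^\psi_y(p)
\]
locally uniformly. In particular, $\cS^\psi(y,\cdot)-\cS(y,\cdot)$ is constant on $(-\infty,p]$. Both sheets satisfy \eqref{eq:erg}, so the constant is zero, and $D_y^\psi=D_y$ on $(-\infty,p]$. Subtracting $R_k(p)$ from \eqref{eq:pre} and letting $k\to\infty$ now yields \eqref{eq:sandwich}.
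\end{proof}

The main step is that a tall tent turns any initial data into a narrow wedge placed at the left foot of the tent.

\begin{proposition}\label{prop:wedge}
Let $T>0$, and let $g:\R\to\R\cup\{-\infty\}$ be finite somewhere and bounded above on compact sets. Suppose that
\[
H(y)=\sup_{x\in\R}\big(g(x)+\cS(y,x)\big)
\]
is almost surely finite and continuous on $[0,T]$. Then there is a deterministic $p\in\R$ such that
\[
\Delta_{[0,T]}\cS(\cdot,p)\ll\Delta_{[0,T]}H .
\]
\end{proposition}

\begin{proof}
Fix $x_0$ with $g(x_0)>-\infty$. The function $D_T$ is nondecreasing, hence differentiable Lebesgue almost everywhere. By Fubini's theorem, we can fix $r>0$ such that $D_T$ is almost surely differentiable at $p=x_0-2r$. Put
\[
\phi(x)=(2r-|x-x_0|)^+,\qquad J=[x_0-r,x_0+r],\qquad H_n(y)=\sup_{x\in\R}\big(g(x)+\cS^{n\phi}(y,x)\big).
\]
We show that, almost surely, for all large integers $n$,
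\begin{equation}\label{eq:key}
H_n-\cS(\cdot,p)\ \text{ is constant on }[0,T].
\end{equation}

The ratio $(D_T(z)-D_T(p))/\phi(z)$ is continuous on $(p,x_0+r]$ and tends to $D_T'(p)$ as $z\downarrow p$, so it is bounded. By \eqref{eq:mono}, for all large $n$,
\[
D_y(z)-D_y(p)\le n\phi(z)\qquad\text{for all }y\in[0,T]\text{ and }z\in[p,x_0+r].
\]
For such $n$, Lemma \ref{lem:sheet}(b) applies at every $x\in J$. Thus, for all $y\in[0,T]$,
\begin{equation}\label{eq:in}
\sup_{x\in J}\big(g(x)+\cS^{n\phi}(y,x)\big)=\cS(y,p)+c_n,
\end{equation}
where the finite constant
\[
c_n=\sup_{x\in J}\big(g(x)+\cA_1(x)-\cA_1(p)+n\phi(x)\big)\ \ge\ g(x_0)+\cA_1(x_0)-\cA_1(p)+2rn
\]
does not depend on $y$. Outside $J$ we have $\phi\le r$, so Lemma \ref{lem:sheet}(a) gives
\begin{equation}\label{eq:out}
\sup_{x\notin J}\big(g(x)+\cS^{n\phi}(y,x)\big)\le H(y)+rn .
\end{equation}
Now $c_n-rn\to\infty$, while $H-\cS(\cdot,p)$ is bounded on $[0,T]$. For all large $n$, therefore, \eqref{eq:in} exceeds \eqref{eq:out} at every $y\in[0,T]$. This proves \eqref{eq:key}.

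Finally, suppose that $\PP(\Delta_{[0,T]}H\in E)=0$. The profile $H_n$ is obtained from $\cA^{n\phi}$ by the same measurable map that produces $H$ from $\cA$. Lemma \ref{lem:gibbs}(a) thus gives $\PP(\Delta_{[0,T]}H_n\in E)=0$ for each $n$. By \eqref{eq:key},
\[
\PP\big(\Delta_{[0,T]}\cS(\cdot,p)\in E\big)\le\sum_{n\ge1}\PP\big(\Delta_{[0,T]}H_n\in E\big)=0 .\qedhere
\]
\end{proof}

It remains to undo the flip.

\begin{theorem}\label{thm:main}
Let $t>0$, let $h_0$ be $t$-finitary, and let $I=[a,b]$ with $a<b$. Then
\[
B\ll\Delta_I\fh_t\ll B .
\]
\end{theorem}

\begin{proof}
The second relation is Theorem \ref{thm:SV}. For the first, \eqref{eq:scale} and Brownian scaling let us assume that $t=1$, after replacing $h_0$ by the $1$-finitary function $t^{-1/3}h_0(t^{2/3}\,\cdot)$ and $I$ by $t^{-2/3}I$.

Put $T=b-a$ and $g(x)=h_0(b-x)$, and define $H$ as in Proposition \ref{prop:wedge}. By (S2) with $c=b$, as processes in $y$,
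\[
\fh_1(b-y)\eqd\sup_{x\in\R}\big(h_0(x)+\cS(x,b-y)\big)\eqd\sup_{x\in\R}\big(h_0(x)+\cS(y,b-x)\big)=H(y).
\]
In particular $H$ is almost surely finite and continuous, so the proposition supplies a point $p$. By (S2) with $c=p$, we have $\cS(\cdot,p)\eqd\cA_1(p-\cdot)$. Hence
\[
\Delta_{[0,T]}\cA_1(p-\cdot)\ll\Delta_{[0,T]}\fh_1(b-\cdot).
\]
Apply the time reversal $w\mapsto w(T-\cdot)-w(T)$ to both sides, and use Lemma \ref{lem:gibbs}(b), to obtain
\[
B\ll\Delta_{[p-T,p]}\cA_1\ll\Delta_{[a,b]}\fh_1 .\qedhere
\]
\end{proof}

The statement for an arbitrary compact set $K$, as formulated in \cite[Theorem 3.7]{TS}, follows by restricting paths from an interval containing $K$.

\end{document}
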